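\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{N}_{0}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fps}{\mathscr{F}_{\mathrm{ps}}}
\newcommand{\Fpubd}{\mathscr{F}_{\mathrm{pubd}}}
\newcommand{\Finf}{\mathscr{F}_{\mathrm{inf}}}
\newcommand{\PRz}{\text{-}\mathrm{PR}_{0}}
\newcommand{\orb}{\operatorname{Orb}^{+}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

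\title[Short proofs on disjointness and product recurrence]
{Short proofs on disjointness and product recurrence with respect to
zero entropy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three recent theorems of X.~Wu. The first provides a
minimal system of uniform positive entropy that is disjoint from every
zero-entropy $M$-system, but not from every zero-entropy $E$-system. The second
says that $\Fps\PRz$ does not imply $\Fpubd\PRz$. Both follow from one
recursion on finite sets of words, whose freely chosen positions supply the
entropy and also define the $E$-system. The third theorem says that an
$\Fps\PRz$ point with zero-entropy orbit closure is distal. We obtain it by
pairing a minimal point with a sequence built from periodic blocks.
\end{abstract}

\maketitle

\section{Introduction}

Disjointness was introduced by Furstenberg~\cite{F67} as a dynamical analogue
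of coprimality. By a \textit{topological dynamical system} (TDS) $(X,f)$ we
mean a continuous self-map $f$ of a nonempty compact metric space $(X,d)$. A
\textit{joining} of $(X,f)$ and $(Y,g)$ is a closed $(f\times g)$-invariant
subset of $X\times Y$ with full projections, and the systems are
\textit{disjoint} when $X\times Y$ is the only one. For a class $\mathscr X$,
the systems disjoint from every member of $\mathscr X$ form the class
$\mathscr X^{\perp}$.

A transitive TDS is an \textit{$M$-system} if its minimal points are dense, and
an \textit{$E$-system} if it carries an invariant probability measure of full
support. Let $\mathscr M_0\subseteq M_0\subseteq E_0$ be the classes of
zero-entropy minimal systems, $M$-systems and $E$-systems.
Blanchard~\cite{B93} showed that systems with uniform positive entropy (u.p.e.)
lie in $\mathscr M_0^{\perp}$. Huang, Park and Ye~\cite{HPY} showed that the
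minimal ones lie in $M_0^{\perp}$ and that
$M_0^{\perp}\neq\mathscr M_0^{\perp}$. They left the next comparison open.

\begin{question}[\cite{HPY,DSY}]
Is the inclusion $E_0^{\perp}\subseteq M_0^{\perp}$ strict?
\end{question}

Wu~\cite{Wu} recently proved that it is.

\begin{theorem}[{\cite[Theorem~1.1]{Wu}}]\label{thm:disjoint}
Some minimal system with u.p.e.\ belongs to
$M_0^{\perp}\setminus E_0^{\perp}$. Moreover,
$E_0^{\perp}\subsetneq M_0^{\perp}\subsetneq\mathscr M_0^{\perp}$.
\end{theorem}

A parallel problem concerns recurrence in products.
Furstenberg~\cite[Theorem~9.11]{F81} identified the distal points as those that
are recurrent jointly with every recurrent point. Dong, Shao and Ye~\cite{DSY}
restricted the partner to be $\F$-recurrent for a family $\F$. If the partner
must also come from a zero-entropy system, one obtains the property $\F\PRz$
(see Section~\ref{sec:prelim}). Without the entropy restriction, Oprocha and
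Zhang~\cite{OZ} proved that the families $\Fps$ and $\Fpubd$ both lead back to
distality. With it, the following remained open.

\begin{question}[\cite{DSY,OZ}]
Must an $\Fps\PRz$ point be $\Fpubd\PRz$?
\end{question}

Wu showed that the answer is no in general, and yes for points whose orbit
closure has zero entropy.

\begin{theorem}[{\cite[Theorem~1.2]{Wu}}]\label{thm:main}
Some point of some TDS is $\Fps\PRz$ without being $\Fpubd\PRz$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Wu}}]\label{thm:collapse}
For a point $x$ of a TDS $(X,f)$ whose orbit closure has zero topological
entropy, these four properties are equivalent:
\textup{(i)} distality; \textup{(ii)} $\Finf\PRz$;
\textup{(iii)} $\Fpubd\PRz$; \textup{(iv)} $\Fps\PRz$.
\end{theorem}

This note gives short proofs of all three theorems. No result of \cite{Wu} is
used.

For Theorems~\ref{thm:disjoint} and \ref{thm:main} we keep Wu's plan, which is
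to find a point of a minimal u.p.e.\ subshift and a point generating a
zero-entropy $E$-system that both read $1$ at time $0$ and never do so together
again. In \cite{Wu} the $E$-system is fixed first. The minimal subshift is then
fitted around it by an induction with seven conditions, which carries an
independence set for each pair of words. We instead start from the single
recursion~\eqref{eq:recursion}, which imposes no constraint on the positions of
the symbol $1$. The positions that it leaves free have positive density, and
this gives u.p.e., even of all orders. The indicator of the same positions is a
rank-one sequence, and it generates the $E$-system. Since those positions are
free, we may fill them with $1,0,0,\ldots$, and nothing has to be fitted.

The recursion is a block concatenation in the tradition of Hahn and
Katznelson~\cite{HK}. Minimal subshifts with prescribed values on a set of
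times appear in \cite{GW,KLMPR,Pavlov}, and the link between u.p.e.\ of all
orders and free positions of positive density is due to Huang and
Ye~\cite{HY06}. As in \cite{Wu}, we use a word listing all blocks of the
previous stage, and we align words by means of blocks of consecutive lengths.

For Theorem~\ref{thm:collapse} the closing argument is that of Oprocha and
Zhang~\cite{OZ}, also used in \cite{Wu}. It needs an $\Fps$-recurrent point
whose returns lie both in a thick set $T$ and in the return times of a minimal
point $y$. Wu codes $y$ symbolically through a zero-dimensional extension,
builds a new sequence from the code, and bounds its complexity by a long case
analysis. We take the pair $(y,t)$, where $t$ depends only on $T$, so the
entropy bound is the product formula. The sequence $t$ is a variant of one of
Dong, Shao and Ye \cite[Proposition~3.3; see also Theorem~5.6]{DSY}. The idea
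that periodic behaviour synchronizes with every minimal point goes back to
\cite{F67}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Furstenberg families}

Write $\N=\{1,2,\ldots\}$ and $\Zp=\N\cup\{0\}$. All intervals consist of
integers. A subset of $\Zp$ is \textit{thick} if it contains intervals of every
length, and \textit{syndetic} if it meets every interval of some fixed length.
It is \textit{piecewise syndetic} if it is the intersection of a thick set and
a syndetic set, or equivalently if its gaps are bounded by one constant on
arbitrarily long intervals. If $A$ is piecewise syndetic, then so is $pA$ for
$p\in\N$. The families of piecewise syndetic sets, sets of positive upper
Banach density and infinite sets are $\Fps\subseteq\Fpubd\subseteq\Finf$.

\subsection{Topological dynamics}

Put $\orb(x,f)=\{f^n(x):n\in\Zp\}$ and $N_f(x,U)=\{n\in\N:f^n(x)\in U\}$. The
point $x$ is \textit{$\F$-recurrent} if $N_f(x,U)\in\F$ for all neighborhoods
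$U$ of $x$, and \textit{recurrent} if this holds for $\F=\Finf$. It is
\textit{minimal} if its orbit closure is a minimal system. Points $x,y$ are
\textit{proximal} if $\liminf_n d(f^n(x),f^n(y))=0$, and $x$ is
\textit{distal} if it is proximal to no other point of its orbit closure. We
use the following classical facts.

\begin{lemma}\label{lem:classical}
Let $(X,f)$ and $(Y,g)$ be TDSs, $x\in X$ and $y\in Y$.
\begin{enumerate}
\item If $x$ is minimal, then $N_{f^p}(x,U)$ is syndetic for every $p\in\N$ and
every neighborhood $U$ of $x$.
\item The point $x$ is proximal to some minimal point of its orbit closure.
\item If $x$ is distal and $y$ is recurrent, then $(x,y)$ is recurrent.
\item If $x$ is $\Fps$-recurrent, then its orbit closure is an $M$-system.
\item If $x$ and $y$ are recurrent, then the $\omega$-limit set
$\omega_{f\times g}(x,y)$ is a joining of their orbit closures.
\end{enumerate}
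\end{lemma}

Parts (ii) and (iii) are Theorems~8.7 and~9.11 of \cite{F81}, and (iv) is
\cite[Lemma~2.1]{HY05}. For (i), take an $f^p$-minimal subset $A$ of the orbit
closure. The orbit closure equals $\bigcup_{i<p}f^i(A)$ and each $f^i(A)$ is
$f^p$-minimal, so $x$ is minimal for $f^p$ and returns syndetically. For (v),
compactness shows that the two projections are $\omega_f(x)$ and $\omega_g(y)$.

For a finite open cover $\U$, let $N(\U)$ be the least size of a subcover, and
put
\[
\htop(f,\U)=\lim_{n\to\infty}\frac1n\log
N\Bigl(\bigvee_{i=0}^{n-1}f^{-i}\U\Bigr),\qquad
\htop(f)=\sup_{\U}\htop(f,\U).
\]
Subsystems and finite products of zero-entropy systems have zero entropy
\cite[Chapter~7]{Walters}. A TDS has \textit{u.p.e.} if $\htop(f,\U)>0$ for
every cover $\U$ by two non-dense open sets. It is \textit{topologically $K$},
or has u.p.e.\ of all orders, if this holds for every finite cover by non-dense
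open sets \cite{HY06}. The next lemma is a special case of
\cite[Theorem~2.7]{HPY}, which builds on \cite{B93}. We include its short
proof.

\begin{lemma}\label{lem:K}
Every minimal topologically $K$ system $(X,f)$ belongs to $M_0^{\perp}$.
\end{lemma}

\begin{proof}
Let $J$ be a joining of $(X,f)$ with $(Y,g)\in M_0$. The minimal subsets $Y'$
of $Y$ have dense union, so it suffices to show that
$J'=J\cap(X\times Y')$ equals $X\times Y'$ for each of them. The set $J'$ is
nonempty, closed and invariant, hence projects onto $X$.

Suppose that $J'$ misses $F\times V$, where $F\subseteq X$ is closed with
nonempty interior and $V$ is a nonempty open subset of $Y'$. By minimality,
finitely many sets $V_i=(g|_{Y'})^{-i}V$, $0\le i\le p$, form a cover
$\mathcal V$ of $Y'$. The open sets $U_i=X\setminus f^{-i}F$ are non-dense,
because $f$ is onto. By invariance of $J'$, for $(x,y)\in J'$ and $n\in\Zp$,
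\[
g^n(y)\in V_i\ \Longrightarrow\ f^n(x)\in U_i .
\]
Thus $\U=\{U_0,\ldots,U_p\}$ covers $X$, and each subcover of
$\bigvee_{j<n}(g|_{Y'})^{-j}\mathcal V$ gives a subcover of
$\bigvee_{j<n}f^{-j}\U$ with no more members. Hence
$\htop(f,\U)\le\htop(g|_{Y'},\mathcal V)=0$, a contradiction.
\end{proof}

\subsection{Product recurrence}

A point $x$ is called $\F\PRz$ if $(x,y)$ is recurrent in the product system
whenever $y$ is an $\F$-recurrent point of a zero-entropy TDS. Enlarging $\F$
makes this property stronger.

\subsection{Symbolic dynamics}

Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^{\Zp}$. A word $w$ has length
$|w|$, its positions are numbered from $0$, and $[w]$ is the set of sequences
beginning with $w$. If $z\in\Sigma_2$ has $p_z(n)$ subwords of length $n$, then
its orbit closure has entropy $\lim_n\frac1n\log p_z(n)$
\cite[Theorem~7.13]{Walters}. One estimate covers both of the zero-entropy
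sequences that we need.

\begin{lemma}\label{lem:runs}
Let $z\in\Sigma_2$. Suppose that for each $m\in\N$ there is a set
$\mathcal A_m$ of at most $m+2$ words such that $z$ is a concatenation of
powers $u^i$ with $u\in\mathcal A_m$ and $|u^i|\ge m$. Then the orbit closure
of $z$ has zero entropy.
\end{lemma}

\begin{proof}
Fix $m$ and such a decomposition. Cut a window of length $qm$ in $z$ into $q$
intervals of length $m$. At most one power starts in each interval. Recording
whether one does, where, and for which $u$, leaves at most
$1+m(m+2)=(m+1)^2$ possibilities per interval. The content of the window is
determined by these records together with the word $u$ being read at its first
position and the place reached in $u$. Therefore
$p_z(qm)\le(m+1)^{2q}\sum_{u\in\mathcal A_m}|u|$. The entropy is at most
$\frac2m\log(m+1)$, and $m$ is arbitrary.
\end{proof}

\section{$\Fps\PRz$ on zero-entropy orbit closures}

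We first record a source of $\Fps\PRz$ points (compare
\cite[Proposition~3.1]{Wu}), and then prove Theorem~\ref{thm:collapse}.

\begin{proposition}\label{prop:PR}
All points of a minimal topologically $K$ system $(X,f)$ are $\Fps\PRz$.
\end{proposition}

\begin{proof}
Let $x\in X$, and let $y$ be an $\Fps$-recurrent point of a zero-entropy TDS
$(Y,g)$. By Lemma~\ref{lem:classical}(iv),(v) and Lemma~\ref{lem:K},
$\omega_{f\times g}(x,y)=X\times\overline{\orb(y,g)}$. This set contains
$(x,y)$.
\end{proof}

\begin{lemma}\label{lem:thick}
For every thick set $T$ there is $t\in\Sigma_2$ such that
\begin{enumerate}
\item $t_0=1$ and $N_\sigma(t,[1])\subseteq T$;
\item for each neighborhood $W$ of $t$ there is $p\in\N$ for which
$N_{\sigma^p}(t,W)$ is thick;
\item the orbit closure $Z$ of $t$ has zero entropy and contains $0^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j(k))_{k\ge0}$ be the sequence $0;\,0,1;\,0,1,2;\ldots$, so that
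$j(k)\le k$ and every value occurs infinitely often. Define
\[
w_0=1,\qquad w_{k+1}=w_k\,0^{e_k}\,(w_{j(k)})^{k+1}.
\]
Here $e_k>k$ is chosen so that the final power starts at a multiple of
$|w_{j(k)}|$ and occupies an interval contained in $T$, which is possible since
$T$ is thick. Let $t$ be the sequence having every $w_k$ as a prefix. Then (i)
holds and $0^\infty\in Z$.

For (ii), choose $j$ with $[w_j]\subseteq W$ and put $p=|w_j|$. Each $k$ with
$j(k)=j$ gives $k+1$ consecutive multiples of $p$ at which $w_j$ occurs in $t$.

For the entropy, fix $m$ and let $\mathcal A_m=\{0,w_0,\ldots,w_m\}$. Call a
word \textit{good} if it is a concatenation of powers of members of
$\mathcal A_m$, each power having length at least $m$. The word $w_m$ is good.
Suppose that $w_m,\ldots,w_k$ are good. Then $0^{e_k}$ is good, and so is
$(w_{j(k)})^{k+1}$, by definition if $j(k)\le m$ and by hypothesis otherwise.
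So $w_{k+1}$ is obtained from $w_k$ by appending good words. Hence $t$ is a
concatenation of good words, and Lemma~\ref{lem:runs} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Lemma~\ref{lem:classical}(iii) gives (i)$\Rightarrow$(ii), and the inclusions
of families give (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

Suppose that $x$ is not distal, and let $X_x$ be its orbit closure. Then $x$ is
proximal to a minimal point $y\in X_x\setminus\{x\}$. If $x$ is minimal, this
holds because all points of $X_x$ are minimal. Otherwise it follows from
Lemma~\ref{lem:classical}(ii). Put $\varepsilon=d(x,y)/3$. By proximality and
uniform continuity, the set
\[
T=\{n\in\N:d(f^n(x),f^n(y))<\varepsilon\}
\]
is thick. Take $t$ and $Z$ from Lemma~\ref{lem:thick}, and consider the point
$z=(y,t)$ of the zero-entropy system $X_x\times Z$.

This point is $\Fps$-recurrent. Indeed, given neighborhoods $U$ of $y$ and $W$
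of $t$, take $p$ as in Lemma~\ref{lem:thick}(ii). Then
\[
N_{f\times\sigma}(z,U\times W)\supseteq
p\bigl(N_{f^p}(y,U)\cap N_{\sigma^p}(t,W)\bigr),
\]
where the first set in the intersection is syndetic by
Lemma~\ref{lem:classical}(i) and the second is thick.

However, $(x,z)$ is not recurrent. Otherwise some $n\in\N$ would satisfy
$d(f^n(x),x)<\varepsilon$, $d(f^n(y),y)<\varepsilon$ and $t_n=1$. The last
condition puts $n$ in $T$, whence $d(x,y)<3\varepsilon$, a contradiction. So
$x$ is not $\Fps\PRz$, which proves (iv)$\Rightarrow$(i).
\end{proof}

\section{Proofs of Theorems~\ref{thm:disjoint} and \ref{thm:main}}

For a set $\C$ of words, let $\C^*$ be the set of finite concatenations of its
members. We define finite sets $\C_k$ of nonempty words, of maximal length
$\ell_k$, such that $\C_k^*$ has words of all sufficiently large lengths.

Start with $\C_0=\{0,1\}$ and $\ell_0=1$. Given $\C_k$, let $K_k$ be the
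concatenation of all its members in some order. Choose $n_k\ge|K_k|$ such that
$\C_k^*$ has words of every length at least $n_k$. Put $r_k=2^{k+2}n_k$ and
\begin{equation}\label{eq:recursion}
\C_{k+1}=\{uK_k:\ u\in\C_k^*,\ |u|\le r_k\ell_k\},\qquad
\ell_{k+1}=r_k\ell_k+|K_k|.
\end{equation}
The set $\C_{k+1}$ has words of the coprime lengths $\ell_{k+1}-1$ and
$\ell_{k+1}$, so the recursion can continue. Note that
$\C_{k+1}\subseteq\C_k^*$ and $|K_k|\ge\ell_k>k$.

For $m\ge k$, the \textit{free positions} $S_{k,m}$ are defined by
\begin{equation}\label{eq:S}
S_{k,k}=\{0\},\qquad S_{k,m+1}=\bigcup_{0\le i<r_m}(i\ell_m+S_{k,m}).
\end{equation}
By induction $S_{k,m}\subseteq[0,\ell_m-\ell_k]$, so the union is disjoint and
$\#S_{k,m}=r_k\cdots r_{m-1}$. Since
$\ell_{j+1}\le(1+2^{-j-2})r_j\ell_j$ and
$\prod_{j\ge0}(1+2^{-j-2})\le e^{1/2}<2$, we get
\begin{equation}\label{eq:density}
\frac{\#S_{k,m}}{\ell_m}\ge\frac1{2\ell_k}\qquad(m\ge k).
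\end{equation}
Finally, let $H=\bigcup_{m\ge0}S_{0,m}$.

\subsection{A subshift in $E_0$}

Let $a\in\Sigma_2$ be the indicator of $H$, and let
$Y=\overline{\orb(a,\sigma)}$. By \eqref{eq:S}, the prefixes $B_k$ of $a$ of
length $\ell_k$ satisfy
\begin{equation}\label{eq:B}
B_0=1,\qquad B_{k+1}=(B_k)^{r_k}\,0^{|K_k|}.
\end{equation}

\begin{proposition}\label{prop:Y}
The point $a$ is $\Fpubd$-recurrent, and $(Y,\sigma)\in E_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:S} and \eqref{eq:B}, the word $B_k$ occurs in $B_m$ at every
position in $S_{k,m}$. So \eqref{eq:density} shows that $N_\sigma(a,[B_k])$ has
positive upper density. Thus $a$ is $\Fpubd$-recurrent, and $Y$ is transitive.

Let $\mu$ be a weak$^*$ limit point of the measures
$\ell_m^{-1}\sum_{i<\ell_m}\delta_{\sigma^i(a)}$. It is invariant, and
$\mu([B_k])\ge1/(2\ell_k)$ by \eqref{eq:density}. Every word of $Y$ occurs in
some $B_k$, so $\mu$ has support $Y$.

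For each $m$, \eqref{eq:B} writes $a$ as a concatenation of copies of $B_m$ and
of words $0^{|K_k|}$ with $k\ge m$, all of length greater than $m$.
Lemma~\ref{lem:runs} with $\mathcal A_m=\{0,B_m\}$ gives zero entropy.
\end{proof}

\subsection{A minimal subshift with u.p.e.}

Let $X$ be the set of $x\in\Sigma_2$ such that each finite subword of $x$
occurs in some $K_k$.

\begin{proposition}\label{prop:minimal}
The set $X$ is a minimal subshift, and each of its points contains every $K_k$.
\end{proposition}

\begin{proof}
The set $X$ is closed and invariant. It is nonempty, since it contains the
limit points of $(K_k0^\infty)_{k\ge0}$. Fix $x\in X$ and $k\ge0$. The prefix
of $x$ of length $2\ell_{k+1}$ occurs in some $K_m$, and $m>k$ by comparing
lengths. As $K_m\in\C_{k+1}^*$, this prefix contains a whole member of
$\C_{k+1}$, hence contains $K_k$. So $x$ contains every word of $X$, that is,
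its orbit is dense.
\end{proof}

Let $\W_k$ be the set of words of length $\ell_k$ in $\C_k$.

\begin{lemma}\label{lem:free}
For $m\ge k$ and any map $\eta\colon S_{k,m}\to\W_k$, there is $x\in X$ such
that $\sigma^s(x)\in[\eta(s)]$ for all $s\in S_{k,m}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:minimal}, every word of $\W_m$ is a prefix of a point
of $X$. It therefore suffices to find a word of $\W_m$ that has $\eta(s)$ at
position $s$ for every $s$. For $m=k$, take $\eta(0)$. To pass from $m$ to
$m+1$, let $w^{(i)}\in\W_m$ be such a word for the map
$s\mapsto\eta(i\ell_m+s)$, where $0\le i<r_m$. Then take
$w^{(0)}\cdots w^{(r_m-1)}K_m$, which lies in $\W_{m+1}$ by
\eqref{eq:recursion}.
\end{proof}

\begin{corollary}\label{cor:point}
There is $\hat x\in X$ with $\hat x_0=1$ and $\hat x_n=0$ for all
$n\in H\setminus\{0\}$.
\end{corollary}

\begin{proof}
Since $\W_0=\{0,1\}$, Lemma~\ref{lem:free} gives a point of $X$ with these
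values on $S_{0,m}$ for each $m$. Take a limit point as $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:upe}
The system $(X,\sigma)$ is topologically $K$. In particular, it has u.p.e.
\end{proposition}

\begin{proof}
Let $\U=\{U_1,\ldots,U_p\}$ be a cover of $X$ by non-dense open sets, so
$p\ge2$. Choose words $v_i$ of $X$ with $[v_i]\cap U_i=\varnothing$. Since each
$K_k$ occurs in $K_{k+1}$, all the $v_i$ occur in a single $K_k$, say at
positions $\alpha_i<|K_k|\le n_k$.

We first move them to a common position. As $r_k\ge4n_k$, both
\[
2n_k-\alpha_i\qquad\text{and}\qquad r_k\ell_k-(2n_k-\alpha_i)-|K_k|
\]
are at least $n_k$. So they are the lengths of some $u_i,u_i'\in\C_k^*$,
respectively. The word $c_i=u_iK_ku_i'K_k$ then belongs to $\W_{k+1}$ and has
$v_i$ at position $2n_k$.

Let $m>k$ and $S=2n_k+S_{k+1,m}$, a subset of $[0,\ell_m)$. For each map
$\theta\colon S\to\{1,\ldots,p\}$, apply Lemma~\ref{lem:free} with
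$\eta(s)=c_{\theta(2n_k+s)}$. This gives $x_\theta\in X$ such that
$\sigma^s(x_\theta)\notin U_{\theta(s)}$ for all $s\in S$. A set
$\bigcap_{n<\ell_m}\sigma^{-n}U_{i(n)}$ can contain $x_\theta$ only if
$\theta(s)\ne i(s)$ for all $s\in S$, and this holds for $(p-1)^{\#S}$ of the
$p^{\#S}$ maps $\theta$. Hence
\[
N\Bigl(\bigvee_{n=0}^{\ell_m-1}\sigma^{-n}\U\Bigr)\ge
\Bigl(\frac p{p-1}\Bigr)^{\#S}.
\]
Letting $m\to\infty$ and using \eqref{eq:density}, we obtain
$\htop(\sigma|_X,\U)\ge\frac1{2\ell_{k+1}}\log\frac p{p-1}>0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:disjoint} and \ref{thm:main}}

By Corollary~\ref{cor:point} and the definition of $a$,
\begin{equation}\label{eq:never}
(\hat x,a)\in[1]\times[1],\qquad
(\sigma^n(\hat x),\sigma^n(a))\notin[1]\times[1]\quad(n\in\N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
By Propositions~\ref{prop:minimal} and \ref{prop:upe} and Lemma~\ref{lem:K},
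the system $(X,\sigma)$ is minimal, has u.p.e.\ and lies in $M_0^{\perp}$. The
set $\omega_{\sigma\times\sigma}(\hat x,a)$ is a joining of $X$ and $Y$ by
Lemma~\ref{lem:classical}(v), and it omits $(\hat x,a)$ by \eqref{eq:never}.
Since $(Y,\sigma)\in E_0$, we conclude that $(X,\sigma)\notin E_0^{\perp}$.

The strictness of $M_0^{\perp}\subseteq\mathscr M_0^{\perp}$ is known
\cite{HPY}, and can also be seen as follows. The full shift $\Sigma_2$ is
disjoint from all minimal systems \cite{F67}. Take $t$ and $Z$ from
Lemma~\ref{lem:thick} with $T=\N$. Part (ii) of that lemma makes $t$
$\Fps$-recurrent, so $Z\in M_0$. The set
$(\Sigma_2\times\{0^\infty\})\cup(\{0^\infty\}\times Z)$ is a joining that
omits $(t,t)$. Thus $\Sigma_2\in\mathscr M_0^{\perp}\setminus M_0^{\perp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The point $\hat x$ is $\Fps\PRz$ by Propositions~\ref{prop:PR},
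\ref{prop:minimal} and \ref{prop:upe}. By Proposition~\ref{prop:Y}, $a$ is an
$\Fpubd$-recurrent point of a zero-entropy system, and by \eqref{eq:never} the
pair $(\hat x,a)$ is not recurrent. Hence $\hat x$ is not $\Fpubd\PRz$.
\end{proof}

\end{document}
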